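\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[bottom=3cm, top=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Exp}{\mathrm{Exp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Weyl's invariance for tubes in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Weyl's invariance theorem in every Carnot group, for non-characteristic $C^2$ submanifolds of any dimension and codimension: the volume of small tubes is preserved by any diffeomorphism that agrees to first order, at each point, with some ambient isometry. In the Heisenberg groups, the volume depends only on the restrictions of the Riemannian metric and of the contact form. For curves, this is a theorem of Bossio, Rizzi and Rossi. We also prove invariance in homogeneous spaces with quadratic isotropy, and for curves in all homogeneous spaces. Finally, we show that it fails for horizontal curves in the Heisenberg group, and for surfaces in general homogeneous spaces.
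\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^n$ be a closed submanifold. Weyl \cite{Weyl} proved that the volume of a thin tube around $S$ is determined by the radius and by the metric induced on $S$. The case of curves is due to Hotelling \cite{Hotelling}. The result is surprising because the Jacobian of the normal exponential map involves the whole second fundamental form. Only after integration over the normal directions does it become intrinsic.

In sub-Riemannian geometry, volumes of tubes were first studied around hypersurfaces, in the Heisenberg groups \cite{BFFVW,Ritore} and in three-dimensional contact manifolds \cite{BB}. Surfaces with characteristic points are treated in the recent work \cite{BBR}. Bossio, Rizzi and Rossi \cite{BRR} constructed tubes around non-characteristic $C^2$ submanifolds of general sub-Riemannian manifolds. They also obtained the first, and to our knowledge the only, invariance theorem in this setting: in the Heisenberg group $\HH_{2d+1}$, two non-characteristic \emph{curves} with the same Riemannian length and the same Reeb angle have tubes of the same volume \cite[Thm.~6.3]{BRR}. Their argument uses that the submanifold is one-dimensional, and they leave the general case open.

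Here we settle that case, and we replace the Heisenberg groups with arbitrary Carnot groups.

\subsection{Weyl's invariance in Carnot groups}

We call a $C^2$ submanifold $S$ \emph{admissible} if it is bounded, non-characteristic and extendible in the sense of \cite{BRR}. This includes all closed non-characteristic submanifolds. The tube $T_S(r)$ is then defined for $r$ smaller than an injectivity radius $r_0(S)>0$, see Section~\ref{sec:prelim}.

The inner distance of $S$ is typically infinite, so a substitute for the notion of isometric submanifolds is needed. We use first-order deformations in the sense of Cartan (see \cite{Griffiths}). For curves in the Heisenberg groups, this is the relation that appears in \cite[Lemma~6.1]{BRR}.

\begin{defn}[Bending]
Let $G$ be a group of smooth isometries of a sub-Riemannian manifold. A $C^2$ diffeomorphism $\phi:S\to S'$ between submanifolds is a \emph{$G$-bending} if for every $q\in S$ there is $\Phi\in G$ with
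\[
\Phi(q)=\phi(q),\qquad d_q\Phi|_{T_qS}=d_q\phi .
\]
When $G$ is the full isometry group, we simply say that $\phi$ is a \emph{bending}.
\end{defn}

The isometry $\Phi$ may depend on $q$ in an arbitrary way. In $\R^n$, the bendings are exactly the isometries of the induced metrics. Hence the next statement, our main result, contains Weyl's theorem as the case of step one.

\begin{thm}[Weyl's invariance in Carnot groups]\label{thm:carnot-intro}
Let $\GG$ be a sub-Riemannian Carnot group of any step, with Haar measure $\mu$. Let $S,S'\subset\GG$ be admissible submanifolds of any dimension, related by a bending. Then
\begin{equation}\label{eq:invariance}
\mu(T_S(r))=\mu(T_{S'}(r)),\qquad\forall\,r<\min\{r_0(S),r_0(S')\}.
\end{equation}
\end{thm}

In the Heisenberg groups the hypothesis can be expressed through tensors on $S$. Let $\D$ be the horizontal distribution, $g_R$ the canonical Riemannian extension of the metric, and $\alpha$ the contact form, normalized to have unit norm. The \emph{Reeb angle} of \cite{BRR} is the function $\theta_S(q)=\|\alpha|_{T_qS}\|$.

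\begin{thm}[Weyl's invariance in the Heisenberg groups]\label{thm:heis-intro}
Let $S,S'\subset\HH_{2d+1}$ be admissible submanifolds of any dimension. Let $\phi:S\to S'$ be a $C^2$ isometry of the metrics induced by $g_R$, which preserves the Reeb angle and maps $TS\cap\D$ onto $TS'\cap\D$. Then \eqref{eq:invariance} holds.
\end{thm}

Equivalently, $\phi$ preserves the restriction of $g_R$ and, up to sign, that of $\alpha$. For curves one has $TS\cap\D=0$, and we recover \cite[Thm.~6.3]{BRR}.

\begin{rmk}[Examples]
Non-congruent pairs exist in abundance. Let $(\zeta,z):S\to\C^d\times\R=\HH_{2d+1}$ be a closed non-characteristic submanifold, and let $\psi,\psi':S\to\R^l\subset\C^l$ be any two $C^2$ maps inducing the same metric. Since $\R^l$ is isotropic, Theorem~\ref{thm:heis-intro} applies to the embeddings $(\zeta,\psi,z)$ and $(\zeta,\psi',z)$ in $\HH_{2(d+l)+1}$.
\end{rmk}

\subsection{Homogeneous spaces}

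We say that a sub-Riemannian manifold $M$ is \emph{$G$-homogeneous} if the Lie group $G$ acts smoothly and transitively on it by isometries, with compact isotropy. The measure $\mu$ is always taken to be $G$-invariant. Both theorems above are deduced from a result about these spaces.

\begin{defn}[Quadratic groups]
A compact group $K\subset \mathrm{GL}(V)$ is \emph{quadratic} if every $K$-invariant multilinear form on $V$ is a linear combination of products of $K$-invariant linear and bilinear forms, each argument occurring in exactly one factor.
\end{defn}

\begin{thm}[Quadratic isotropy]\label{thm:quad-intro}
Let $M$ be $G$-homogeneous, with quadratic isotropy representation. Let $\phi:S\to S'$ be a $C^2$ diffeomorphism of admissible submanifolds which preserves the restriction of every $G$-invariant covariant tensor of order one or two. Then \eqref{eq:invariance} holds. In particular, it holds for $G$-bendings.
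\end{thm}

By Lemma~\ref{lem:quadratic} below, this covers the real and complex space forms, and the sub-Riemannian Hopf spheres $\mathrm U(d+1)/\mathrm U(d)$ and $\mathrm{Sp}(d+1)/\mathrm{Sp}(d)$. For curves, no condition on the isotropy is needed.

\begin{thm}[Hotelling's theorem in homogeneous spaces]\label{thm:curves-intro}
In any $G$-homogeneous sub-Riemannian manifold, \eqref{eq:invariance} holds for admissible curves related by a $G$-bending.
\end{thm}

\begin{rmk}[Related results]
In complex space forms, tube formulas are known to be intrinsic for complex submanifolds \cite{Gray} and for totally real ones \cite[Thm.~4.5]{BFS}. A Weyl principle for K\"ahler embeddings is proved in \cite{BFSW}. The Riemannian manifolds in which the volume of a tube around a curve depends only on its length and radius are studied in \cite{CH}. See also \cite{BFK} for tubes in Lie groups with a bi-invariant metric.
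\end{rmk}

\begin{rmk}[On the proof]
We write the Jacobian as a double form and integrate it against Gaussians. These are classical devices, see \cite{Weyl,Gray,MQ,AT,Berndtsson}. Two observations make them effective here. First, for quadratic isotropy, every contraction produced by Wick's formula is intrinsic, including those that pair the second fundamental form with a skew-symmetric tensor. Second, a bending of a non-characteristic submanifold of a Carnot group is rigid in the non-horizontal directions, and the remaining isotropy is always quadratic. No explicit knowledge of the geodesics is used.
\end{rmk}

\subsection{Necessity of the assumptions}

One may ask whether bendings preserve the volume of small neighbourhoods for all submanifolds of all homogeneous spaces. The answer is negative in both respects. First, the non-characteristic assumption cannot be removed.

\begin{prop}[Horizontal curves]\label{prop:horizontal}
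Let $\Gamma_0,\Gamma_1\subset\HH_3$ be horizontal lifts of a segment and of an arc of a unit circle, both of length $L\in(0,1]$. They are related by a bending. There are functions $a_\kappa,e_\kappa$, $\kappa=0,1$, independent of $L$, such that for small $r$ the $r$-neighbourhood of $\Gamma_\kappa$ has Lebesgue measure $La_\kappa(r)+e_\kappa(r)$, and
\[
a_1(r)-a_0(r)=-\frac{32}{45\pi^5}\,r^5+O(r^6).
\]
Hence, with at most one exceptional value of $L$, the two volumes differ for arbitrarily small $r$.
\end{prop}

Second, homogeneity alone is not enough in dimension two, even for a Riemannian metric on a Carnot group.

\begin{prop}[Failure for general isotropy]\label{prop:tori}
There are a nine-dimensional nilpotent Lie group of step two, with a left-invariant Riemannian metric, and two embedded $2$-tori $S,S'$ related by a bending, such that
\[
\mu(T_S(r))-\mu(T_{S'}(r))=c\,r^{11}+O(r^{13}),\qquad c\neq0 .
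\]
\end{prop}

A failure of Weyl's principle in Finsler geometry was found in \cite{FW}. We do not attempt to classify the homogeneous spaces in which invariance holds.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:jacobian} we compute the Jacobian of the normal exponential map. Theorems~\ref{thm:quad-intro} and~\ref{thm:curves-intro} are proved in Section~\ref{sec:homogeneous}, and Theorems~\ref{thm:carnot-intro} and~\ref{thm:heis-intro} in Section~\ref{sec:carnot}. Section~\ref{sec:counter} contains the two counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tubes}
We refer to \cite{ABB} for sub-Riemannian geometry. Let $M$ be a complete sub-Riemannian manifold of dimension $n$, with distribution $\D$ and Hamiltonian $H$. Let $E=\pi\circ e^{\vec H}:T^*M\to M$ be the exponential map.

Let $S\subset M$ be an embedded $C^2$ submanifold without boundary, of dimension $k<n$, and let $AS\subset T^*M$ be the annihilator of $TS$. We say that $S$ is \emph{non-characteristic} if $T_qS+\D_q=T_qM$ for all $q\in S$. Equivalently, $H$ is positive definite on each fibre $A_qS$. We say that $S$ is \emph{admissible} if it is bounded and its closure lies in a non-characteristic embedded $C^2$ submanifold of dimension $k$.

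By \cite[Thms.~3.1 and 3.8]{BRR}, for admissible $S$ there is $r_0(S)>0$ with the following property. The map $E$ is a $C^1$ diffeomorphism from $AS\cap\{2H<r_0(S)^2\}$ onto its image, and on this set $E(\lambda)$ lies at distance $\sqrt{2H(\lambda)}$ from $S$. For $r<r_0(S)$, the \emph{tube} is
\[
T_S(r):=E\big(AS\cap\{2H<r^2\}\big).
\]

\subsection{Homogeneous structures}
Let $M$ be $G$-homogeneous. We fix an invariant Riemannian metric $\langle\cdot,\cdot\rangle$, with Levi-Civita connection $\nabla$ and curvature $R$. Up to a constant, $\mu$ is its volume. We use this metric to identify $T^*M$ with $TM$, so that $AS$ is the normal bundle of $S$. We write $\mathrm d\lambda$ for the Euclidean measure on its fibres.

Invariant tensor fields correspond to tensors at one point that are fixed by the isotropy. The curvature is invariant, and so is the covariant derivative of any invariant tensor.

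\subsection{Double forms}
Let $\Lambda$ be the exterior algebra on generators $\xi^1,\bar\xi^1,\dots,\xi^k,\bar\xi^k$. For $a\in\Lambda$, let $[a]$ be the coefficient of $\xi^1\bar\xi^1\cdots\xi^k\bar\xi^k$. For every $k\times k$ matrix,
\begin{equation}\label{eq:berezin}
\Big[\exp\sum_{i,j}a_{ij}\xi^i\bar\xi^j\Big]=\det(a_{ij}).
\end{equation}
A multilinear form $\tau$ on a vector space $V$ is extended to $\Lambda\otimes V$ by the rule $\tau(a_1v_1,\dots,a_pv_p)=a_1\cdots a_p\,\tau(v_1,\dots,v_p)$.

Given a $C^2$ local parametrization $f:O\subset\R^k\to S$, we put $f_i=\partial_if$ and $f_{ij}=\nabla_if_j=f_{ji}$. We define elements of $\Lambda\otimes T_{f(u)}M$ by
\[
\Xi:=\sum_i\xi^if_i,\qquad\bar\Xi:=\sum_i\bar\xi^if_i,\qquad h:=\sum_{i,j}\xi^i\bar\xi^jf_{ij}.
\]
For a $2p$-linear form $\tau$, we abbreviate $\tau\{\Xi\}:=\tau(\Xi,\bar\Xi,\dots,\Xi,\bar\Xi)$.

\subsection{Quadratic groups}
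Our source of quadratic groups is the following form of the first fundamental theorem of invariant theory.

\begin{lem}\label{lem:quadratic}
Let $V$ be a Euclidean space, $V'$ a subspace, and $\mathcal F$ a family of skew-symmetric endomorphisms of $V$. Then the group $K$ of all orthogonal maps that fix $V'$ pointwise and commute with $\mathcal F$ is quadratic.
\end{lem}

\begin{proof}
The unital algebra $\mathcal A$ generated by $\mathcal F$ is closed under transposition. Let $V_0$ be the $\mathcal A$-submodule generated by $V'$. Then $K$ acts trivially on $V_0$, and it is the group of all $\mathcal A$-linear isometries of the semisimple module $V_0^\perp$.

By Schur's lemma, $K$ is a product with one factor $\mathrm O(l)$, $\mathrm U(l)$ or $\mathrm{Sp}(l)$ for each isotypic component of $V_0^\perp$. The factor acts on that component as a sum of copies of its defining representation. An invariant multilinear form on $V$ is thus a sum of products of linear forms on $V_0$ and of invariants of the single factors.

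After complexification, the factors become $\mathrm O(l,\C)$, $\mathrm{GL}(l,\C)$ or $\mathrm{Sp}(2l,\C)$, acting on copies of the standard representation and of its dual. Their multilinear invariants are spanned by products of bilinear ones \cite[Sec.~5.3]{GW}. Taking real parts concludes the proof.
\end{proof}

\section{The Jacobian of the normal exponential map}\label{sec:jacobian}

In this section $M$ is $G$-homogeneous, with arbitrary isotropy. We separate the contribution of the ambient structure from that of the second derivatives of $S$.

\begin{lem}\label{lem:jacobian}
There are smooth $G$-equivariant maps $P_0,\dots,P_n$, where $P_p$ assigns to $\lambda\in T_qM$ a $2p$-linear form on $T_qM$, with the following property. For admissible $S$ and $r<r_0(S)$,
\begin{equation}\label{eq:volume}
\mu(T_S(r))=\int_Sv_S(q,r)\de\mathrm{vol}(q),
\end{equation}
where $\mathrm{vol}$ is the induced Riemannian measure and, in any local parametrization,
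\begin{equation}\label{eq:density}
v_S(f(u),r)=\frac1{\det(\langle f_i,f_j\rangle)}\sum_p\int_{A_{f(u)}S\cap\{2H<r^2\}}\Big[P_p(\lambda)\{\Xi\}\,e^{-\langle\lambda,h\rangle}\Big]\de\lambda .
\end{equation}
The maps $P_p$ are constructed from $H$ and $\langle\cdot,\cdot\rangle$ alone.
\end{lem}

\begin{proof}
The connection splits $T_\lambda(TM)$ as $T_qM\oplus T_qM$, horizontal plus vertical. Compose $d_\lambda E$ with the parallel transport back to $q$ along $t\mapsto E(t\lambda)$. The result has the form
\[
(X,Y)\mapsto\mathsf AX+\mathsf CY,
\]
where $\mathsf A,\mathsf C\in\mathrm{End}(T_qM)$ depend smoothly and equivariantly on $\lambda$. At $\lambda=0$ we have $\mathsf A=\mathrm{Id}$, while $\mathsf C$ is the symmetric operator of the quadratic form $2H$.

For invertible $\mathsf C$, set
\[
P_p(\lambda)(X_1,Y_1,\dots,X_p,Y_p):=\frac{\det\mathsf C}{(p!)^2}\,\det\big(\langle\mathsf C^{-1}\mathsf AX_a,Y_b\rangle\big)_{a,b=1}^p .
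\]
By Cramer's rule, $\det\mathsf C$ times a minor of $\mathsf C^{-1}\mathsf A$ is the determinant of a matrix whose columns are taken from $\mathsf A$ and $\mathsf C$. So this expression is a polynomial in $(\mathsf A,\mathsf C)$, and it defines $P_p(\lambda)$ for all $\lambda$. For invertible $\mathsf C$,
\begin{equation}\label{eq:sumP}
\sum_pP_p(\lambda)\{\Xi\}=\det\mathsf C\,\exp\langle\mathsf C^{-1}\mathsf A\,\Xi,\bar\Xi\rangle .
\end{equation}

A change of parametrization modifies $h$ by a tangent term, and the generators $\xi^i,\bar\xi^i$ by a linear substitution. The right-hand side of \eqref{eq:density} is unaffected. We may therefore assume that the $f_i$ are orthonormal at $q=f(u)$. Complete them to an orthonormal basis with normal vectors $\nu_a$. For $\lambda\in A_qS$, the vectors
\[
\Big(f_i,-\sum_j\langle\lambda,f_{ij}\rangle f_j\Big),\qquad(0,\nu_a)
\]
form a basis of $T_\lambda(AS)$ of unit volume for $\mathrm d\lambda\de\mathrm{vol}$. The Jacobian of $E|_{AS}$ is thus $|\mathcal J(\lambda)|$, where, in the basis $(f_i,\nu_a)$,
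\[
\mathcal J(\lambda):=\det\Big(\mathsf Af_i-\mathsf C\sum_j\langle\lambda,f_{ij}\rangle f_j,\ \mathsf C\nu_a\Big).
\]
For invertible $\mathsf C$, equations \eqref{eq:berezin} and \eqref{eq:sumP} give
\[
\mathcal J(\lambda)=\det\mathsf C\,\det\big(\langle\mathsf C^{-1}\mathsf Af_i,f_j\rangle-\langle\lambda,f_{ij}\rangle\big)=\sum_p\Big[P_p(\lambda)\{\Xi\}\,e^{-\langle\lambda,h\rangle}\Big].
\]
The first and last members are polynomial in $(\mathsf A,\mathsf C)$, so they agree for all $\lambda$.

Finally, $\mathcal J(0)=\det(\langle\mathsf C\nu_a,\nu_b\rangle)>0$ because $S$ is non-characteristic. Since $\mathcal J$ does not vanish on the ball $A_qS\cap\{2H<r_0(S)^2\}$, it is positive there. The change of variables formula gives \eqref{eq:volume}.
\end{proof}

\begin{rmk}[Smooth weights]\label{rmk:weights}
Fix $r$, $q\in S$ and $q'\in S'$. The sets $A_qS\cap\{2H<r^2\}$ and $A_{q'}S'\cap\{2H<r^2\}$ are bounded. Choose $\chi\in C_c^\infty(\R)$ such that $\chi(|\lambda|^2)=1$ on both, and smooth functions $F_\nu\geq0$ increasing to the indicator of $(-\infty,r^2)$. By dominated convergence, the integrals in \eqref{eq:density} at $q$ and $q'$ are limits of integrals over the whole fibres, with the common weights $\chi(|\lambda|^2)F_\nu(2H(\lambda))$. These weights are smooth, invariant and compactly supported in each fibre.
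\end{rmk}

\section{Weyl's invariance in homogeneous spaces}\label{sec:homogeneous}

Fix a $C^2$ diffeomorphism $\phi:S\to S'$ and a local parametrization $f$ of $S$. A function on $O$ built from $f$ is called \emph{intrinsic} if it does not change when $f$ is replaced by $f':=\phi\circ f$. Distributional derivatives of intrinsic functions are intrinsic. We write $\equiv$ for equality up to intrinsic terms.

\subsection{Quadratic isotropy}
In this subsection we make the assumptions of Theorem~\ref{thm:quad-intro}. Since the isotropy is quadratic, $\tau(f_{i_1},\dots,f_{i_p})$ is intrinsic for every invariant covariant tensor $\tau$, of any order.

The first step is to identify the intrinsic contractions of $h$.

\begin{lem}\label{lem:gauss}
Let $\ell$ be an invariant linear form, $b$ an invariant bilinear form, and $g$ an invariant symmetric bilinear form. Then the following are intrinsic:
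\[
\ell(h),\qquad b(\Xi,h),\qquad b(\bar\Xi,h),\qquad g(f_l,h),\qquad g(h,h).
\]
\end{lem}

\begin{proof}
As $\nabla\ell$ and $\nabla b$ are invariant, we have $\ell(f_{ij})\equiv\partial_i(\ell(f_j))\equiv0$, and
\begin{equation}\label{eq:db}
b(f_{ij},f_l)+b(f_j,f_{il})\equiv\partial_i\big(b(f_j,f_l)\big)\equiv0 .
\end{equation}
Multiply \eqref{eq:db} by $\xi^j\xi^i\bar\xi^l$ and sum. The first term cancels because $f_{ij}=f_{ji}$, and we get $b(\Xi,h)\equiv0$. Multiplying instead by $\bar\xi^j\xi^l\bar\xi^i$ gives $b(\bar\Xi,h)\equiv0$. When $b=g$ is symmetric, the three cyclic permutations of \eqref{eq:db} yield $g(f_l,f_{ij})\equiv0$, as in Koszul's formula.

It remains to consider $g(h,h)$. For a smooth map $f$, the Leibniz rule gives
\begin{equation}\label{eq:gauss}
\sum_{j,l}\xi^j\bar\xi^l\,\partial_j\big(g(f_l,h)\big)=(\nabla_\Xi g)(\bar\Xi,h)+g(h,h)+\frac12\sum_{i,j,l,p}\xi^j\bar\xi^l\xi^i\bar\xi^p\,g\big(f_l,R(f_j,f_i)f_p\big).
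\end{equation}
Indeed, the third derivatives $\nabla_j\nabla_if_p$ occur only through their skew-symmetric part in $i,j$. By local approximation in $C^2$, identity \eqref{eq:gauss} holds in the sense of distributions for $C^2$ maps.

The left-hand side and the curvature term are intrinsic. The invariant trilinear form $\nabla g$ is a sum of products of invariant linear and bilinear forms. Hence $(\nabla_\Xi g)(\bar\Xi,h)$ is intrinsic by the first part of the proof. It follows that $g(h,h)$ is the same distribution for $f$ and $f'$. Being continuous, it is the same function.
\end{proof}

The next result replaces Weyl's spherical integration.

\begin{prop}\label{prop:wick}
Let $Q$ be a smooth $G$-equivariant map assigning to $\lambda\in T_qM$ a $2p$-linear form on $T_qM$, with compact support in each fibre. Then the $\Lambda$-valued function
\begin{equation}\label{eq:fibre}
u\mapsto\int_{A_{f(u)}S}Q(\lambda)\{\Xi\}\,e^{-\langle\lambda,h\rangle}\de\lambda
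\end{equation}
is intrinsic.
\end{prop}

\begin{proof}
\textbf{Reduction to polynomials.} The map $Q$ is determined by its restriction to one tangent space, where it is equivariant under the isotropy group. Polynomials multiplied by $e^{-|\lambda|^2/2}$ are dense in the Schwartz space \cite[Appendix to Sec.~V.3]{RS}. Averaging over the isotropy, we approximate $Q$ by equivariant maps of this form.

Since $\langle\lambda,h\rangle$ is nilpotent, its exponential is a polynomial in $\lambda$. So for fixed $u$ the integral \eqref{eq:fibre} is continuous in the Schwartz topology, both for $f$ and for $f'$. By linearity and polarization, we may assume that
\[
Q(\lambda)=e^{-|\lambda|^2/2}\,\tau(\lambda,\dots,\lambda,\cdot,\dots,\cdot)
\]
for an invariant multilinear form $\tau$.

\textbf{Reduction to Gaussian moments.} We may also assume that $\tau$ is a product of invariant linear and bilinear forms. Expand $e^{-\langle\lambda,h\rangle}$. Up to constants, each term of the integrand is $e^{-|\lambda|^2/2}$ times a product of factors of three kinds:
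\begin{enumerate}
\item[(a)] invariant forms evaluated on $\Xi$ and $\bar\Xi$, which are intrinsic and independent of $\lambda$;
\item[(b)] factors $\langle B_c\lambda,\lambda\rangle$, where $B_c$ is an invariant symmetric endomorphism;
\item[(c)] factors $\langle\lambda,U\rangle$, where $U$ is one of
\begin{equation}\label{eq:list}
Z,\qquad L\Xi,\qquad L\bar\Xi,\qquad h,
\end{equation}
with $Z$ an invariant vector field and $L$ an invariant endomorphism.
\end{enumerate}
The factors (b) are produced by differentiating $e^{-\langle B\lambda,\lambda\rangle/2}$ with respect to the parameters $t_c$ at zero, where $B=\mathrm{Id}+\sum_ct_cB_c$. It is therefore enough to prove that
\begin{equation}\label{eq:moment}
\int_{A_{f(u)}S}\langle\lambda,U_1\rangle\cdots\langle\lambda,U_N\rangle\,e^{-\langle B\lambda,\lambda\rangle/2}\de\lambda
\end{equation}
is intrinsic whenever $B$ is invariant, symmetric and positive definite, and the $U_a$ are as in \eqref{eq:list}.

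\textbf{Wick's formula.} Consider the invariant metric $g:=\langle B^{-1}\cdot,\cdot\rangle$. Put $g_{ij}=g(f_i,f_j)$, with inverse matrix $g^{ij}$. By Jacobi's identity for complementary minors, the total mass of the Gaussian in \eqref{eq:moment} is
\[
(2\pi)^{(n-k)/2}\left(\frac{\det(\langle f_i,f_j\rangle)}{\det B\,\det(g_{ij})}\right)^{1/2},
\]
which is intrinsic.

After normalization, $B\lambda$ is a standard Gaussian vector in the $g$-orthogonal complement of $T_{f(u)}S$, and $\langle\lambda,X\rangle=g(B\lambda,X)$. So the covariance of $\langle\lambda,X\rangle$ and $\langle\lambda,Y\rangle$ is
\[
\mathrm{Cov}(X,Y)=g(X,Y)-\sum_{i,j}g^{ij}g(X,f_i)\,g(f_j,Y).
\]
By Wick's formula, \eqref{eq:moment} equals the total mass times a sum, over the pairings of $\{1,\dots,N\}$, of products of the elements $\mathrm{Cov}(U_a,U_b)\in\Lambda$. Each product carries a sign that depends only on the pairing and on the parities of the $U_a$.

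If $U_a,U_b\neq h$, then $g(U_a,U_b)$ and $g(U_a,f_i)$ are built from invariant tensors evaluated on the $f_i$, so they are intrinsic. The remaining terms are
\[
g(Z,h),\qquad g(L\Xi,h),\qquad g(L\bar\Xi,h),\qquad g(f_i,h),\qquad g(h,h),
\]
and these are intrinsic by Lemma~\ref{lem:gauss}.
\end{proof}

We obtain Theorem~\ref{thm:quad-intro} in the following pointwise form.

\begin{thm}\label{thm:quad}
Under the assumptions of Theorem~\ref{thm:quad-intro}, $\phi$ preserves the induced Riemannian measure, and $v_{S'}(\phi(q),r)=v_S(q,r)$ for all $q\in S$ and $r>0$. In particular, \eqref{eq:invariance} holds.
\end{thm}

\begin{proof}
The functions $\langle f_i,f_j\rangle$ are intrinsic. Apply Proposition~\ref{prop:wick} to $Q=wP_p$, where $w$ runs over the weights of Remark~\ref{rmk:weights}, and pass to the limit. Then use \eqref{eq:volume}.
\end{proof}

\subsection{Curves}
We now drop the assumption on the isotropy.

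\begin{proof}[Proof of Theorem~\ref{thm:curves-intro}]
Parametrize $S$ with unit speed for $\langle\cdot,\cdot\rangle$. Since $\phi$ is a $G$-bending, $f'$ also has unit speed, and $\Psi(f_1)$ is intrinsic for every invariant function $\Psi$ on $TM\setminus0$. By Lemma~\ref{lem:jacobian} and Remark~\ref{rmk:weights}, we must show that
\begin{equation}\label{eq:curve}
\int_{f_1^\perp}w(\lambda)P_1(\lambda)(f_1,f_1)\de\lambda-\int_{f_1^\perp}w(\lambda)P_0(\lambda)\langle\lambda,f_{11}\rangle\de\lambda
\end{equation}
is intrinsic, for every smooth invariant $w$ with compact support in the fibres.

The first term is an invariant function of $f_1$. For the second one, define a smooth invariant function on $TM\setminus0$ by
\[
\Psi(X):=\int_{\{\lambda\in T_qM\,\mid\,\langle\lambda,X\rangle>0\}}w(\lambda)P_0(\lambda)\de\lambda,\qquad X\in T_qM\setminus\{0\}.
\]
Its vertical derivative at a unit vector $X$, in the direction $Y$, is $\int_{X^\perp}wP_0\,\langle\lambda,Y\rangle\de\lambda$. Let $\mathsf X$ be the geodesic spray of $\nabla$. By the chain rule, the second integral in \eqref{eq:curve} equals
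\[
\frac{\mathrm d}{\mathrm du}\Psi(f_1)-(\mathsf X\Psi)(f_1).
\]
Both $\Psi$ and $\mathsf X\Psi$ are invariant, so this quantity is intrinsic.
\end{proof}

\section{Weyl's invariance in Carnot groups}\label{sec:carnot}

Let $\GG$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, and with a scalar product on $V_1$. Put $\g':=[\g,\g]=V_2\oplus\dots\oplus V_s$. Let $K$ be the compact group of graded automorphisms that are orthogonal on $V_1$. Every isometry of $\GG$ is the composition of an element of $K$ with a left translation \cite{LO}.

Fix a $K$-invariant scalar product on $\g$ for which the layers are orthogonal. The corresponding left-invariant metric is preserved by all isometries, and hence so are the densities \eqref{eq:density}.

We do not apply Theorem~\ref{thm:quad} to $K$, which need not be quadratic, but to its subgroup
\[
K_0:=\{\sigma\in K\mid\sigma|_{\g'}=\mathrm{Id}\}.
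\]

\begin{lem}\label{lem:K0}
The group $K_0\subset\mathrm{GL}(\g)$ is quadratic.
\end{lem}

\begin{proof}
For $Z\in\g'$, define a skew-symmetric endomorphism of $\g$ by $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$. Let $\sigma$ be an orthogonal map of $\g$ that fixes $\g'$ pointwise. Then $\sigma$ preserves all the layers. It is an automorphism if and only if $[\sigma X,\sigma Y]=[X,Y]$ for all $X,Y\in\g$, that is, if and only if it commutes with every $J_Z$. Lemma~\ref{lem:quadratic} applies.
\end{proof}

The reduction from $K$ to $K_0$ relies on the non-characteristic assumption.

\begin{lem}[Rigidity in the upper layers]\label{lem:rigid}
Let $\phi:S\to S'$ be a bending, where $S\subset\GG$ is connected and non-characteristic. Then there is $\sigma_0\in K$ such that $\sigma_0^{-1}\circ\phi$ is a $(\GG\rtimes K_0)$-bending.
\end{lem}

\begin{proof}
Let $\omega$ and $\tilde\omega$ be the pull-backs to $S$ of the left Maurer--Cartan form of $\GG$, by the inclusion and by $\phi$ respectively. These are $\g$-valued forms of class $C^1$. Denote their $\g'$-components by $\omega_+$ and $\tilde\omega_+$. By assumption, for each $q\in S$ there is $\sigma(q)\in K$ with $\tilde\omega_q=\sigma(q)\omega_q$.

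Since $S$ is non-characteristic, $\omega_+:T_qS\to\g'$ is onto. Therefore $\rho(q):=\sigma(q)|_{\g'}\in\mathrm O(\g')$ is uniquely determined by the relation $\tilde\omega_+=\rho\,\omega_+$, and it is a $C^1$ function of $q$.

All brackets lie in $\g'$, so the Maurer--Cartan equation gives
\[
d\tilde\omega_+(X,Y)=-[\tilde\omega(X),\tilde\omega(Y)]=-\rho\,[\omega(X),\omega(Y)]=\rho\,d\omega_+(X,Y).
\]
Comparing with the differential of $\tilde\omega_+=\rho\,\omega_+$, we find $\beta\wedge\omega_+=0$, where $\beta:=\rho^{-1}d\rho$ takes values in $\mathfrak{so}(\g')$. Thus the trilinear form
\[
(X,Y,Z)\mapsto\langle\beta(X)\omega_+(Y),\omega_+(Z)\rangle
\]
is symmetric in $X,Y$ and skew-symmetric in $Y,Z$. Such a form is zero. Since $\omega_+$ is onto, $\beta=0$ and $\rho$ is constant.

Take $\sigma_0:=\sigma(q_0)$ for any $q_0\in S$. Then $\sigma_0^{-1}\sigma(q)\in K_0$ for all $q\in S$.
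\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carnot-intro}]
A bending preserves the induced Riemannian measure. By \eqref{eq:volume}, it suffices to show that $v_{S'}(\phi(q),r)=v_S(q,r)$. This is a local statement, and it is unaffected if $S'$ is moved by an isometry. By Lemma~\ref{lem:rigid}, we may assume that $\phi$ is a $G$-bending for $G=\GG\rtimes K_0$. The isotropy of $G$ is quadratic by Lemma~\ref{lem:K0}, and Theorem~\ref{thm:quad} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis-intro}]
Write $\HH_{2d+1}=\C^d\times\R$, with $\alpha=dz-\frac12\Im(\bar\zeta\cdot d\zeta)$, and take $\langle\cdot,\cdot\rangle=g_R$. Here $K_0=\mathrm U(d)$. For $G=\HH_{2d+1}\rtimes\mathrm U(d)$, the invariant linear forms are the multiples of $\alpha$. The invariant bilinear forms are spanned by $g_R$, $\alpha\otimes\alpha$ and $d\alpha$.

On $S$, the nowhere vanishing forms $\alpha$ and $\phi^*\alpha$ have the same kernel and the same norm. So $\phi^*\alpha=\pm\alpha$, with a locally constant sign. As in the previous proof we can argue locally. Composing with the isometry $(\zeta,z)\mapsto(\bar\zeta,-z)$ if necessary, we may assume that $\phi^*\alpha=\alpha$. Then also $\phi^*d\alpha=d\alpha$ on $S$, and Theorem~\ref{thm:quad} applies.
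\end{proof}

\section{Necessity of the assumptions}\label{sec:counter}

\subsection{Horizontal curves}
Around a horizontal curve, the cut locus reaches the curve itself. Its position depends on the curvature, and this affects the volume.

\begin{proof}[Proof of Proposition~\ref{prop:horizontal}]
The isometries of $\HH_3$ act transitively on unit horizontal vectors. Hence an arclength-preserving map $\Gamma_0\to\Gamma_1$ is a bending.

\textbf{Adapted coordinates.} For $\kappa\in\R$, on the set $\{\Re(1+\kappa\zeta)>0\}\subset\C\times\R=\HH_3$, define
\[
s=\frac{\arg(1+\kappa\zeta)}\kappa,\qquad u=\Re\zeta+\frac\kappa2|\zeta|^2,\qquad w=z+\frac{\Im\big(\kappa\zeta-\log(1+\kappa\zeta)\big)}{2\kappa^2}.
\]
These functions extend analytically to $\kappa=0$. In the coordinates $(s,u,w)$ we have
\[
\mu=\mathrm ds\de u\de w,\qquad\alpha=dw-u\,ds,\qquad|d\zeta|^2=\frac{du^2}{1+2\kappa u}+(1+2\kappa u)\,ds^2 .
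\]
We extend this structure to all $s\in\R$ by translation invariance. The $s$-axis is the horizontal lift of a circle of curvature $|\kappa|$, parametrized by arclength. Let $\delta_\kappa(u,w)$ be the distance from the axis, and let $a_\kappa(r)$ be the area of $\{\delta_\kappa<r\}$ in the $(u,w)$-plane.

For $\kappa\in\{0,1\}$ and small $r$, the $r$-neighbourhood of $\Gamma_\kappa$ is obtained by translating the ball $B_r(0)$ in the $s$-direction by all amounts in $[0,L]$. A line parallel to the axis meets $B_r(0)$ if and only if it lies over $\{\delta_\kappa<r\}$. The intersection has diameter $O(r)$. Once this diameter is smaller than $L$, the line meets the neighbourhood in an interval of length $L$ plus the diameter. So the volume is $La_\kappa(r)+e_\kappa(r)$, with $e_\kappa$ independent of $L$.

\textbf{The unit sphere for small $\kappa$.} Up to a translation in $s$, a minimizing geodesic of length one from the axis starts at the origin, orthogonally to the axis. It is then a Heisenberg geodesic with endpoint $(\pm\zeta_\eta,z_\eta)$, where
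\[
\zeta_\eta=\frac{e^{i\eta}-1}{i\eta},\qquad z_\eta=\frac{\eta-\sin\eta}{2\eta^2},\qquad|\eta|\leq2\pi .
\]
At the endpoint, $(u,w)=(\pm U(\eta,\pm\kappa),W(\eta,\pm\kappa))$, with
\[
U(\eta,\kappa)=\frac{\sin\eta}\eta+\kappa\,\frac{1-\cos\eta}{\eta^2},\qquad W(\eta,\kappa)=\frac{2\eta-\sin2\eta}{4\eta^2}-\frac\kappa6\Im\zeta_\eta^3+O(\kappa^2).
\]
The function $U$ is even in $\eta$, while $W$ is odd and has the sign of $\eta$. At $(\eta,\kappa)=(\pi,0)$,
\begin{equation}\label{eq:values}
U=0,\qquad\partial_\eta U=-\frac1\pi,\qquad\partial_\eta W=-\frac1{\pi^2},\qquad\partial_\kappa W=\frac4{3\pi^3}.
\end{equation}

If $\kappa=0$, the geodesics with parameters $(+,\eta)$ and $(-,\eta)$ reach the same point $(u,w)$ at time $\pi/|\eta|$, with opposite velocities. Since minimizers have no corners, they are not minimizing up to time one when $|\eta|>\pi$. Moreover, $\delta_\kappa\to\delta_0$ locally uniformly as $\kappa\to0$. By compactness, for any $\epsilon>0$ and all small $\kappa$, minimizers of length one have $|\eta|<\pi+\epsilon$.

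For small $\epsilon$ and $\kappa$, the smooth function $-\partial_\eta U/\eta$ is positive on $[0,\pi+\epsilon]$. So the two branches
\[
\eta\mapsto(\pm U(\eta,\pm\kappa),W(\eta,\pm\kappa)),\qquad0\leq\eta\leq\pi+\epsilon,
\]
are graphs over intervals of the $u$-axis, which overlap only near $u=0$. By \eqref{eq:values}, their slopes there are close to $\pm1/\pi$, and they cross exactly once. By the implicit function theorem and symmetry, the crossing occurs at parameters $\eta_*(\pm\kappa)$, where $\eta_*$ is smooth and $\eta_*(0)=\pi$. The crossing condition says that
\begin{equation}\label{eq:crossing}
U(\eta_*(\kappa),\kappa)\ \text{is odd in }\kappa,\qquad W(\eta_*(\kappa),\kappa)\ \text{is even in }\kappa .
\end{equation}
The second property and \eqref{eq:values} give $\eta_*'(0)=4/(3\pi)$.

For $|c|\leq1$, the map $(s,u,w)\mapsto(cs,u,cw)$ preserves horizontal curves and does not increase their length. For $|c|<1$, it strictly shortens those on which $w$ is not constant. Hence $\delta_\kappa$ is even in $w$ and strictly increasing in $|w|$.

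Now, $\delta_\kappa\leq1$ on both graphs, and their union contains the upper half of $\{\delta_\kappa=1\}$. This half is therefore their upper envelope. Consequently the geodesic $(\pm,\eta)$ is minimizing if and only if $|\eta|\leq\eta_*(\pm\kappa)$. These minimizers have distinct endpoints, apart from the two crossings.

\textbf{The area.} By dilation, for $|\kappa t|$ small the set $\{\delta_\kappa=t\}$ is parametrized by
\[
(u,w)=\big(\pm tU(\eta,\pm\kappa t),\ t^2W(\eta,\pm\kappa t)\big),\qquad|\eta|\leq\eta_*(\pm\kappa t).
\]
The final covector of the corresponding unit speed geodesic has the form $p\,du+(\eta/t)\,dw$. By the Gauss lemma, it pulls back to $dt$. Taking the wedge product with $du$, we find $|du\wedge dw|=t^2|\partial_\eta U/\eta|\de t\de\eta$. Thus
\begin{equation}\label{eq:area}
a_\kappa(r)=2\int_0^rt^2\big(I(\kappa t)+I(-\kappa t)\big)\de t,\qquad I(\kappa):=-\int_0^{\eta_*(\kappa)}\partial_\eta U(\eta,\kappa)\frac{\mathrm d\eta}\eta .
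\end{equation}
We split $I$ as follows:
\[
I(\kappa)=\frac{U(0,\kappa)-U(\eta_*(\kappa),\kappa)}\pi+\int_0^\pi\Big(\frac1\pi-\frac1\eta\Big)\partial_\eta U\de\eta+\int_\pi^{\eta_*(\kappa)}\Big(\frac1\pi-\frac1\eta\Big)\partial_\eta U\de\eta .
\]
Since $U$ is affine in $\kappa$, and by \eqref{eq:crossing}, the even part of the first two terms is constant. By \eqref{eq:values}, the last term is
\[
-\frac{(\eta_*(\kappa)-\pi)^2}{2\pi^3}+O(\kappa^3)=-\frac8{9\pi^5}\kappa^2+O(\kappa^3).
\]
Substituting in \eqref{eq:area} gives $a_1(r)-a_0(r)=-\frac{32}{45\pi^5}r^5+O(r^6)$.

If the two volumes agreed for all small $r$ and for two different values of $L$, subtraction would give $a_1=a_0$ near zero. This proves the last assertion.
\end{proof}

\subsection{Non-quadratic isotropy}
In the second example, the isotropy has a cubic invariant that is detected by $\nabla\Ric$.

\begin{proof}[Proof of Proposition~\ref{prop:tori}]
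\textbf{The construction.} Let $\mathfrak n=\C^3\times\C\times\R$, with points $X=(x_1,x_2,x_3,y,t)$ and the standard scalar product. Define
\[
[X,X']:=\big(0,\ 0,\ yx_1'-y'x_1,\ 0,\ \Im(\bar yy'+\bar yx_2'+\bar x_2y')\big).
\]
This is a nilpotent Lie algebra of step two, in which $\C^3$ is an abelian subalgebra. Let $N$ be the simply connected group, with the left-invariant metric. The maps
\[
\sigma_{a,b}(X):=(e^{ia}x_1,\,e^{ib}x_2,\,e^{i(a+b)}x_3,\,e^{ib}y,\,t)
\]
are isometric automorphisms. Consider the torus $\Sigma:=\{(e^{ia},e^{ib},e^{i(a+b)})\}\subset\C^3$, and set $S:=\exp(\Sigma)$ and $S':=\exp(-\Sigma)$.

Define $\phi(\exp q):=\exp(-\bar q)$. In the left trivialization, the differential of $\phi$ at the point with parameters $(a,b)$ is the restriction of $\sigma_{-2a,-2b}$. So $\phi$ is a bending.

\textbf{The difference of the volumes.} By left translation, both normal bundles are identified with
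\[
\mathcal N:=\{(q,\lambda)\in\Sigma\times\mathfrak n\mid\lambda\perp T_q\Sigma\}.
\]
The normal exponential maps are $E_\pm(q,\lambda)=\exp(\pm q)\,\Exp(\lambda)$, where $\Exp$ is the Riemannian exponential at the identity. For $v\in\C^3$, let $Y_v$ be the corresponding right-invariant field, which is a Killing field. Since $\C^3$ is abelian, $dE_\pm(\dot q,\dot\lambda)$ is a left translate of $d\,\Exp(\dot\lambda)\pm Y_{\dot q}$.

Regard $\mu$ as a volume form. Then $E_\pm^*\mu=\beta_0\pm\beta_1+\beta_2$, where $\beta_j$ has degree $j$ in $dq$. If $q^i$ are the real coordinates in a basis $v_i$ of $\C^3$, then
\[
\beta_1=\sum_idq^i\wedge\Exp^*(\iota_{Y_{v_i}}\mu)=d\Big(\sum_iq^i\,\Exp^*(\iota_{Y_{v_i}}\mu)\Big),
\]
because Killing fields are divergence-free. Along the zero section $\beta_0=\beta_1=0$, so $E_+$ and $E_-$ induce the same orientation. The difference of the two volumes is thus $2\int_{\mathcal N\cap\{|\lambda|<r\}}\beta_1$.

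Let $J(\lambda)$ be the Jacobian of $\Exp$. The scalar product of a Killing field with the velocity of a geodesic is constant. By the Gauss lemma, on the sphere $\{|\lambda|=r\}\subset\mathfrak n$ the form $\Exp^*(\iota_{Y_v}\mu)$ is therefore $r^{-1}\langle v,\lambda\rangle J(\lambda)$ times the area form. The Gauss map $(q,\lambda)\mapsto\lambda$ has signed Jacobian $\det\mathrm{II}_\lambda$, where $\mathrm{II}$ is the Euclidean second fundamental form of $\Sigma\subset\mathfrak n$. Stokes' theorem gives, up to a global sign,
\begin{equation}\label{eq:difference}
\mu(T_S(r))-\mu(T_{S'}(r))=\frac2r\int_\Sigma\int_{\{\lambda\perp T_q\Sigma,\ |\lambda|=r\}}\langle q,\lambda\rangle\,\det(\mathrm{II}_\lambda)\,J(\lambda).
\end{equation}
The factor $\langle q,\lambda\rangle\det\mathrm{II}_\lambda$ is a cubic form in $\lambda$, so only the odd part of $J$ contributes. By \cite[Ch.~9]{Gray}, this odd part is $-\frac1{12}(\nabla_\lambda\Ric)(\lambda,\lambda)+O(|\lambda|^5)$. The normal spheres have dimension six. Hence \eqref{eq:difference} equals $cr^{11}+O(r^{13})$.

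By $\sigma_{a,b}$-invariance and homogeneity in $\lambda$, the constant $c$ is a non-zero multiple of the expectation
\begin{equation}\label{eq:expectation}
\mathbb E\big[\langle q,\lambda\rangle\,\det(\mathrm{II}_\lambda)\,(\nabla_\lambda\Ric)(\lambda,\lambda)\big],
\end{equation}
where $q=(1,1,1)$ and $\lambda$ is a standard Gaussian vector in $(T_q\Sigma)^\perp$.

\textbf{The leading coefficient.} On a nilpotent group, for an orthonormal basis $(E_i)$, one has \cite[Ch.~7]{Besse}
\[
\Ric(X,X)=-\frac12\sum_i|[X,E_i]|^2+\frac14\sum_{i,j}\langle[E_i,E_j],X\rangle^2 .
\]
In our case,
\[
\Ric(X,X)=-|x_1|^2-\tfrac12|x_2+y|^2+|x_3|^2-\tfrac32|y|^2+\tfrac32t^2 .
\]
For left-invariant fields, $\langle\nabla_XX,Y\rangle=\langle[Y,X],X\rangle$. Therefore
\[
(\nabla_X\Ric)(X,X)=2\langle[X,\Ric\,X],X\rangle=\Re(x_1x_2\bar x_3)+2\Re(x_1y\bar x_3)+2t\Im(\bar yx_2).
\]
The last two terms are odd in $y$, and they do not contribute to \eqref{eq:expectation}.

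The normal vectors at $q$ are $\lambda=(s_1+i\tau,\,s_2+i\tau,\,s_3-i\tau,\,y,\,t)$. The real variables $s_1,s_2,s_3,\tau$ are independent centred Gaussians, with variances $1,1,1,\frac13$. We have
\[
\mathrm{II}_\lambda=-s_1\,da^2-s_2\,db^2-s_3(da+db)^2,
\]
and the metric of $\Sigma$ has determinant $3$ in the coordinates $(a,b)$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $s_1,s_2,s_3$. Then
\[
\langle q,\lambda\rangle=e_1,\qquad\det\mathrm{II}_\lambda=\tfrac13e_2,\qquad\Re(x_1x_2\bar x_3)=e_3-\tau^2e_1 .
\]
Since $\mathbb E[e_1e_2e_3]=3$ and $\mathbb E[e_1^2e_2]=6$, the expectation \eqref{eq:expectation} equals $\frac13(3-2)\neq0$.
\end{proof}

\end{document}
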